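\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Optimal Augmented Lagrangian Iterations for Linearly Constrained Nonsmooth and Nonconvex Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artina, Fornasier and Solombrino computed linearly constrained critical points of a semi-convex energy by repeatedly minimizing a proximal augmented Lagrangian with fixed parameters. Their convergence theorem needs a growth condition and bounded iterates, and gives no rate. We determine, up to an absolute constant, how many such minimizations are needed to reach an $\eps$-critical point. For a fixed penalty the order is $\eps^{-5/2}$ under their growth condition and $\eps^{-3}$ under semi-convexity alone, and we obtain the exact dependence on the penalty. The upper bound is attained by a damped and accelerated version of their double loop, whose cluster points are critical without any growth condition or constraint qualification. The lower bound holds for all randomized methods. As an application, we remove the injectivity assumption in the treatment of truncated potentials.
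\end{abstract}

\section{Introduction}

Discrete models of fracture and of image segmentation lead to energies $\J\ge0$ which are neither smooth nor convex. Boundary and compatibility conditions confine the unknown to an affine space $\F(f)=\{v:Av=f\}$, on which one looks for critical points. For semi-convex $\J$, Artina, Fornasier and Solombrino \cite{AFS} proposed a double loop built from one convex operation,
\begin{equation}\label{step}
V(u,p)=\argmin_v\ \J(v)+\omega\|v-u\|^2-\langle p,Av\rangle+\lambda\|Av-f\|^2 ,
\end{equation}
which we call a \emph{step}. The parameters $\omega$ and $\lambda$ stay fixed, so the convex problems do not degenerate. Their main result \cite[Theorem 2.10]{AFS} says that cluster points of the iterates are critical, provided that $\J$ is finite, its subgradients obey a growth condition, $A$ is onto, and the iterates are bounded. The number of steps is not estimated.

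Later work has quantified related methods. Zeng, Yin and Zhou \cite{ZYZ} reach an $\eps$-critical point in $O(\eps^{-2})$ steps for bounded subgradients, using a penalty of order $\eps^{-2}$. Dahal, Liu and Xu \cite{DLX} reduce the penalty to order $\eps^{-1}$, on a compact domain and under Slater's condition. With a fixed penalty, the order $\eps^{-2}$ is known under additional smoothness or polyhedral structure \cite{ZYZ,ZL}. For smooth plus convex objectives, first order methods attain $O(\eps^{-3})$ \cite{KMM}, and $O(\eps^{-5/2})$ up to logarithms under Slater's condition \cite{LMX}. Li, Deng, Hu and Cui \cite{LDHC} obtain $O(\eps^{-5/2})$ with a constant penalty for Lipschitz composite problems.

As for lower bounds, Liu, Lin and Xu \cite{LLX} show that first order methods for affinely constrained problems need $\eps^{-2}$ iterations times a condition number. The results closest to ours are those of Pan, Zheng and Li \cite{PZL} and of Zhang, Xu and So \cite{ZXS}. They prove that $\eps^{-5/2}$ is the optimal number of \emph{gradient evaluations} for game stationarity in smooth nonconvex-concave minimax problems with a bounded dual domain, among deterministic and zero-respecting methods respectively. These bounds do not apply to methods that solve \eqref{step} exactly, since one step does the work of arbitrarily many gradient evaluations.

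In this paper we determine the optimal number of steps. Let $\Delta$ bound the initial energy and let $M\in(0,\infty]$ bound the Lagrange multipliers, where $M=\infty$ means that nothing is assumed. With the normalizations made precise below, the answer is, up to an absolute constant,
\begin{equation}\label{answer}
\frac{\omega\Delta}{\eps^2}\left(1+\frac1\lambda\min\Big\{\frac{M}{\eps},\frac{\Delta}{\eps^2}\Big\}\right)^{1/2}.
\end{equation}
The upper bound (Theorem \ref{main}) is attained by one algorithm, which knows none of $\eps$, $\Delta$, $M$. It needs no growth condition, no boundedness of the iterates and no surjectivity of $A$, and $\J$ may take the value $+\infty$. The exponents $5/2$ and $3$ are familiar as upper bounds from the works above. To our knowledge, their optimality for \eqref{step}, and the optimal dependence on $\lambda$, are new (Theorem \ref{lower}). In particular, no fixed penalty gives the order $\eps^{-2}$ under the hypotheses of \cite{AFS}, and a penalty of order $\eps^{-1}$, as in \cite{DLX}, is necessary for that rate. The lower bound is a worst case over all dimensions. Our algorithm modifies the one in \cite{AFS}; what we can prove for the unmodified iteration is stated in Proposition \ref{orig} and Corollary \ref{trunc}.

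The paper is organized as follows. Section 2 introduces the algorithm and proves its convergence. Section 3 states the lower bound and constructs the energy behind it. Section 4 treats truncated potentials. The Appendix completes the proof of the lower bound.

\section{Convergence without Growth Conditions}

\subsection{Preliminaries and assumptions}

Let $\EE,\EE_1$ be Euclidean spaces and $A\colon\EE\to\EE_1$ a linear map, and write $r(v)=Av-f$. Let $\J\colon\EE\to[0,+\infty]$ be lower semicontinuous and finite at some point of $\F(f)$. Our only standing assumption on $\J$ is semi-convexity:
\begin{itemize}
\item[(A1)] $\J+\frac\omega2\|\cdot\|^2$ is convex.
\end{itemize}
This is condition (A1) of \cite{AFS} with $\omega$ doubled. It makes \eqref{step} $\omega$-strongly convex. The Fr\'echet subdifferential is then $\partial\J(v)=\partial(\J+\frac\omega2\|\cdot\|^2)(v)-\omega v$.

\begin{definition}
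A point $w\in\F(f)$ with $\J(w)<\infty$ is a \emph{constrained critical point} if $0$ is a subgradient at $w$ of the restriction of $\J$ to $\F(f)$. By (A1) this means
\begin{equation}\label{crit}
\J(z)+\tfrac\omega2\|z-w\|^2\ge\J(w)\qquad\text{for all }z\in\F(f).
\end{equation}
A pair $(v,q)$ is \emph{$\eps$-critical} if $\|r(v)\|\le\eps$ and $\dist(A^*q,\partial\J(v))\le\eps$.
\end{definition}

For finite $\J$, \eqref{crit} is equivalent to $\partial\J(w)\cap\ran A^*\ne\emptyset$.

We fix an arbitrary initial point $u_0\in\EE$ and a number $\Delta>0$ with
\begin{equation}\label{delta}
\Delta\ge\min_{v\in\F(f)}\J(v)+\omega\|v-u_0\|^2 .
\end{equation}
The growth condition of \cite{AFS} reads:
\begin{itemize}
\item[(A2)] $\J$ is finite, and $\|\xi\|\le c_1\J(v)+c_2$ whenever $\xi\in\partial\J(v)$.
\end{itemize}
We shall measure the size of multipliers by constants $M\in(0,\infty]$ and $\delta>0$ such that
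\begin{equation}\label{mult}
\|q\|\le M+\delta^{-1}\dist(A^*q,\partial\J(v))\qquad\text{if }q\in\ran A,\ \J(v)\le4\Delta .
\end{equation}
This always holds with $M=\infty$. Under (A2) it holds with $\delta$ the least positive singular value of $A$ and $M=(4c_1\Delta+c_2)/\delta$.

Finally we assume $\lambda\omega\ge1$. If $\lambda\omega=t^2<1$, one can replace $(A,f,\lambda)$ by $(tA,tf,\lambda/t^2)$. This leaves the available steps unchanged and only rescales the multipliers and the residual $r$.

\subsection{The regularized dual problem}

For an integer $m\ge2$ put $\mu=1/(2\lambda(m^2-1))$ and define
\begin{align*}
\LL(v;u,p)&=\J(v)+\omega\|v-u\|^2-\langle p,r(v)\rangle+\lambda\|r(v)\|^2-\tfrac\mu2\|p\|^2,\\
D(u,p)&=\min_v\LL(v;u,p),\\
\Phi(u)&=\min_v\ \J(v)+\omega\|v-u\|^2+\big(\lambda+\tfrac1{2\mu}\big)\|r(v)\|^2 .
\end{align*}
The first minimum is attained at $V=V(u,p)$, and
\begin{equation}\label{opt}
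A^*q-2\omega(V-u)\in\partial\J(V)\qquad\text{for }q=p-2\lambda r(V).
\end{equation}
Let $\bar v$ attain the second minimum. Put $\bar p=-r(\bar v)/\mu$ and $\Gamma(u,p)=\Phi(u)-D(u,p)$.

\begin{lemma}\label{dual}
The function $D(u,\cdot)$ is $\mu$-strongly concave. Its gradient is $-r(V)-\mu p$ and is $\mu m^2$-Lipschitz. Its maximum is $D(u,\bar p)=\Phi(u)$. Moreover,
\begin{equation}\label{gap}
\max\Big\{\frac\omega2\|V-\bar v\|^2,\ \frac\mu2\|p-\bar p\|^2,\ \frac{\|r(V)+\mu p\|^2}{2\mu m^2}\Big\}\le\Gamma(u,p).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{opt} for $p$ and $p'$, with residuals $r$ and $r'$. Monotonicity gives $\langle q-q',r-r'\rangle\ge0$, so $\|r-r'\|\le\|p-p'\|/(2\lambda)$. Thus $D+\frac\mu2\|p\|^2$, a minimum of affine functions of $p$, has the Lipschitz supergradient $-r(V)$. Since $\frac1{2\lambda}+\mu=\mu m^2$, the first two claims follow.

The optimality condition for $\bar v$ says that $\bar v=V(u,\bar p)$. Hence the gradient vanishes at $\bar p$, and $D(u,\bar p)=\Phi(u)$. The first bound in \eqref{gap} follows from $\Phi(u)\ge\LL(\bar v;u,p)\ge D(u,p)+\frac\omega2\|V-\bar v\|^2$. The other two follow from the strong concavity and the smoothness of $D(u,\cdot)$.
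\end{proof}

\subsection{The algorithm}

The algorithm runs in \emph{cycles}, with $m=2,4,8,\dots$ Each cycle starts from $v_0=u_0$, $p_0=0$. For $\ell\ge1$ we set $y_0=z_0=p_{\ell-1}$ and compute
\begin{equation}\label{alg}
\begin{cases}
z_k=(1-m^{-2})\big(y_{k-1}-2\lambda\,r(V(v_{\ell-1},y_{k-1}))\big),\\
y_k=z_k+\frac{m-1}{m+1}(z_k-z_{k-1}),\qquad k=1,\dots,6m,\\
p_\ell=z_{6m},\quad v_\ell=V(v_{\ell-1},p_\ell),\quad q_\ell=p_\ell-2\lambda\,r(v_\ell).
\end{cases}
\end{equation}
Write $d_\ell=v_\ell-v_{\ell-1}$ and $r_\ell=r(v_\ell)$. The cycle ends at the first $\ell$ for which
\begin{equation}\label{stop}
\eta_\ell:=\max\{2\omega\|d_\ell\|,\ \|r_\ell+\mu p_\ell\|\}\le\mu\|p_\ell\|.
\end{equation}
If infinitely many cycles occur, the \emph{output sequence} $(w_n)$ consists of their last iterates $v_\ell$. Otherwise it consists of the iterates of the last cycle.

By \eqref{opt}, the pair $(v_\ell,q_\ell)$ is $\rho_\ell$-critical for the computable number
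\begin{equation}\label{cert}
\rho_\ell:=\max\{2\omega\|d_\ell\|,\|r_\ell\|\}\le\eta_\ell+\mu\|p_\ell\|.
\end{equation}

Without the factor $1-m^{-2}$ and the extrapolation, the inner loop would be that of \cite{AFS}. Dual regularization combined with acceleration is a known device; see \cite{LDHC,PZL,ZXS}. The idea of avoiding logarithms by reducing the inner error only by a fixed factor, and tracking it in a Lyapunov function, is also used in \cite{PZL}.

By Lemma \ref{dual}, the inner loop is Nesterov's method for $h=D(v_{\ell-1},\cdot)$, with step size $1/(\mu m^2)$ and condition number $m^2$. This method satisfies $\max h-h(z_k)\le2(1-1/m)^k(\max h-h(z_0))$ \cite[Section 2.2.1]{Nes}. Therefore
\begin{equation}\label{inner}
\gamma_\ell:=\Gamma(v_{\ell-1},p_\ell)\le\tfrac1{100}\Gamma(v_{\ell-1},p_{\ell-1}).
\end{equation}

\subsection{Analysis of convergence}

\begin{lemma}\label{energy}
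In every cycle,
\[
\sum_\ell\eta_\ell^2\le18\,\omega\Delta,\qquad \mu\|p_\ell\|^2\le4.4\,\Delta,\qquad \J(v_\ell)\le4\Delta+\langle p_\ell,r_\ell\rangle .
\]
\end{lemma}

\begin{proof}
Let $E_\ell=\Phi(v_\ell)+\frac1{10}\Gamma(v_\ell,p_\ell)\ge0$. We have $\Phi(u_0)\le\Delta$ and $D(u_0,0)\ge0$, so $E_0\le1.1\,\Delta$.

Let $\bar v,\bar p$ correspond to $u=v_{\ell-1}$. We use $\bar v$ as a competitor for $\Phi(v_\ell)$, then $\|\bar v-v_{\ell-1}\|^2\ge\frac12\|d_\ell\|^2-\|\bar v-v_\ell\|^2$, and then \eqref{gap}. This gives
\[
\Phi(v_\ell)\le\Phi(v_{\ell-1})-\omega\|\bar v-v_{\ell-1}\|^2+\omega\|\bar v-v_\ell\|^2\le\Phi(v_{\ell-1})-\tfrac\omega2\|d_\ell\|^2+4\gamma_\ell .
\]
By strong convexity, for every $w$,
\begin{align*}
\LL(v_\ell+w;v_\ell,p_\ell)&\ge D(v_{\ell-1},p_\ell)+\tfrac\omega2\|w\|^2+\omega\|w\|^2-\omega\|w+d_\ell\|^2\\
&\ge D(v_{\ell-1},p_\ell)-3\omega\|d_\ell\|^2 .
\end{align*}
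Minimizing over $w$ and subtracting, we get $\Gamma(v_\ell,p_\ell)\le5\gamma_\ell+\frac52\omega\|d_\ell\|^2$. With \eqref{inner} this yields
\[
E_\ell\le\Phi(v_{\ell-1})-\tfrac\omega4\|d_\ell\|^2+\tfrac92\gamma_\ell\le E_{\ell-1}-\tfrac\omega4\|d_\ell\|^2-5\gamma_\ell .
\]
Since $2\mu m^2\le4/(3\lambda)\le2\omega$, \eqref{gap} gives
\[
\eta_\ell^2\le4\omega^2\|d_\ell\|^2+2\omega\gamma_\ell\le16\,\omega(E_{\ell-1}-E_\ell),
\]
and the first claim follows.

Next, $\mu\|\bar p\|^2=\|r(\bar v)\|^2/\mu\le2\Phi(v_{\ell-1})$. So by \eqref{gap},
\[
\mu\|p_\ell\|^2\le4\Phi(v_{\ell-1})+4\gamma_\ell\le4E_{\ell-1}\le4.4\,\Delta .
\]
Finally, $\LL(v_\ell;v_{\ell-1},p_\ell)\le\Phi(v_{\ell-1})\le1.1\,\Delta$ gives $\J(v_\ell)\le3.3\,\Delta+\langle p_\ell,r_\ell\rangle$.
\end{proof}

\begin{theorem}\label{main}
Assume (A1) and $\lambda\omega\ge1$, and let $\Delta,M,\delta$ satisfy \eqref{delta} and \eqref{mult}.
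\begin{itemize}
\item[(a)] For every $\eps>0$, the algorithm finds a pair with $\rho_\ell\le\eps$ within
\[
28\Big(1+\frac{72\,\omega\Delta}{\eps^2}\Big)\Big(1+\frac B{2\lambda}\Big)^{1/2}\text{ steps},\qquad B=\min\Big\{\frac{18\Delta}{\eps^2},\ \frac{2M}\eps+\frac1\delta\Big\}.
\]
\item[(b)] Along the output sequence, $\rho_\ell\to0$ and $\J(w_n)$ is bounded. Every cluster point of $(w_n)$ is a constrained critical point.
\item[(c)] The output sequence is bounded if $\J$ is coercive, or if (A2) holds and $\J$ is coercive on $\F(f)$.
\end{itemize}
\end{theorem}

\begin{proof}
At the end of a cycle, \eqref{stop} gives
\[
\langle p_\ell,r_\ell\rangle=\langle p_\ell,r_\ell+\mu p_\ell\rangle-\mu\|p_\ell\|^2\le0 .
\]
Hence $\|p_\ell\|\le\|q_\ell\|$ and $\J(v_\ell)\le4\Delta$ there, and \eqref{cert} gives $\rho_\ell\le2\mu\|p_\ell\|$. At all other iterates, $\rho_\ell\le2\eta_\ell$.

(a) By Lemma \ref{energy}, a cycle has at most $72\,\omega\Delta/\eps^2$ nonfinal iterates with $\rho_\ell>\eps$. Suppose that all iterates of a cycle have $\rho_\ell>\eps$. Then the cycle ends, and at its end $\mu\|p_\ell\|>\eps/2$. Together with $\mu\|p_\ell\|^2\le4.4\,\Delta$, this gives $1/\mu\le18\Delta/\eps^2$. Also $q_\ell\in\ran A$, so \eqref{mult}, \eqref{opt} and \eqref{stop} give
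\[
\|p_\ell\|\le\|q_\ell\|\le M+\mu\|p_\ell\|/\delta .
\]
Dividing by $\mu\|p_\ell\|$, we get $1/\mu\le2M/\eps+1/\delta$. Thus $2\lambda(m^2-1)\le B$.

Consequently $\rho_\ell\le\eps$ first occurs in a cycle with $m\le2(1+B/(2\lambda))^{1/2}$. Up to then, each cycle has at most $1+72\,\omega\Delta/\eps^2$ iterates, each costing at most $7m$ steps. Summing over $m=2,4,\dots$ proves (a).

(b) If there are infinitely many cycles, then $\rho_\ell\le2\sqrt{4.4\,\mu\Delta}\to0$ and $\langle p_\ell,r_\ell\rangle\le0$ along the output sequence. Otherwise $\mu$ is eventually fixed, $\rho_\ell\le2\eta_\ell\to0$, and $\langle p_\ell,r_\ell\rangle\le\eta_\ell^2/(4\mu)\to0$. In both cases $\J(w_n)$ is bounded by Lemma \ref{energy}, and
\[
\limsup\,\langle q_\ell,r_\ell\rangle\le\limsup\,\langle p_\ell,r_\ell\rangle\le0 .
\]
For $z\in\F(f)$, (A1) and \eqref{opt} give
\[
\J(z)+\tfrac\omega2\|z-v_\ell\|^2\ge\J(v_\ell)-\langle q_\ell,r_\ell\rangle-2\omega\langle d_\ell,z-v_\ell\rangle .
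\]
Passing to the limit along a convergent subsequence and using lower semicontinuity, we obtain \eqref{crit}.

(c) The first case follows from (b). Under (A2), $\log(1+\J)$ is Lipschitz. Since $\dist(w_n,\F(f))\to0$, the energy is bounded along the projections of the $w_n$ onto $\F(f)$. These projections are therefore bounded, and so is $(w_n)$.
\end{proof}

\subsection{The original iteration}

The iteration of \cite{AFS} produces pairs $(v_\ell,q_\ell)$ which satisfy \eqref{opt} with $u=v_{\ell-1}$, and $\|r(v_\ell)\|\le\ell^{-\alpha}$ for a given $\alpha>1$. Here too (A2) can be dropped. The second part of the next proof is the usual {\L}ojasiewicz argument with errors; compare \cite{ABS,Tad}.

\begin{proposition}\label{orig}
Let $\J$ be finite and satisfy (A1), and let $A$ be onto. If the sequence $(v_\ell)$ of \cite{AFS} is bounded, then its cluster points are constrained critical points. If in addition $\J$ is semi-algebraic and $\alpha>2$, then $(v_\ell)$ converges.
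\end{proposition}

\begin{proof}
Let $\Phi_0(u)=\min_{v\in\F(f)}\J(v)+\omega\|v-u\|^2$. Let $\bar v_\ell$ be the minimizer for $u=v_{\ell-1}$, with multiplier $\bar q_\ell$, and put $s_\ell=\|\bar v_\ell-v_{\ell-1}\|$. Since $\partial\J$ is bounded on bounded sets, $q_\ell$ and $\bar q_\ell$ are bounded. Strong monotonicity gives
\[
\omega\|v_\ell-\bar v_\ell\|^2\le\langle q_\ell-\bar q_\ell,r(v_\ell)\rangle\le C\ell^{-\alpha}.
\]
Hence $\Phi_0(v_\ell)\le\Phi_0(v_{\ell-1})-\omega s_\ell^2+C\ell^{-\alpha}$. So $\Phi_0(v_\ell)$ has a limit $c$, and $s_\ell\to0$. Every cluster point is thus fixed by the constrained proximal map, and hence is critical.

Put $t_\ell=\Phi_0(v_{\ell-1})-c+(C+\omega)\sum_{j\ge\ell}j^{-\alpha}$. Then $t_\ell\downarrow0$ and $t_\ell-t_{\ell+1}\ge\omega(s_\ell^2+\ell^{-\alpha})$. If $\J$ is semi-algebraic, then $\Phi_0$ is $C^1$ and semi-algebraic, with $\|\nabla\Phi_0(v_{\ell-1})\|=2\omega s_\ell$. The {\L}ojasiewicz inequality \cite{BDL} gives $|\Phi_0(v_{\ell-1})-c|^\theta\le C's_\ell$ for large $\ell$ and all $\theta<1$ close to $1$. For $\alpha>2$ we can arrange $(\alpha-1)\theta\ge\alpha/2$, so that $t_\ell^\theta\le C''(s_\ell+\ell^{-\alpha/2})$. By concavity,
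\[
t_\ell^{1-\theta}-t_{\ell+1}^{1-\theta}\ge(1-\theta)\,t_\ell^{-\theta}(t_\ell-t_{\ell+1})\ge c'(s_\ell+\ell^{-\alpha/2})
\]
with $c'>0$. Summing shows that $\sum_\ell\|v_\ell-v_{\ell-1}\|<\infty$.
\end{proof}

\section{Optimality of the Algorithm}

\subsection{The lower bound}

A \emph{method} knows $A$, $f$, $u_0$ and all the parameters. At each step it chooses $u$, $p$ and numbers
\[
\omega'\ge\omega,\qquad0\le\lambda'\le\lambda\omega'/\omega ,
\]
as measurable functions of a random seed and of the previous answers. It receives the exact minimizer $v$ in \eqref{step} for the parameters $\omega',\lambda'$, together with $\J(v)$. Finally it outputs an arbitrary point. Projections onto $\F(f)$, and all other computations not involving $\J$, are free.

\begin{theorem}\label{lower}
Let $\lambda\omega\ge1$, $\eps>0$, $M\in(0,\infty]$ and $\omega\Delta\ge20000\,\eps^2$. Put
\begin{equation}\label{NK}
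\beta=\min\Big\{\frac M\eps,\frac\Delta{\eps^2}\Big\},\qquad N=\Big\lfloor\frac{\omega\Delta}{20000\,\eps^2}\Big\rfloor,\qquad K=\Big\lfloor\frac{\sqrt{\beta/\lambda}}{1000}\Big\rfloor .
\end{equation}
Let $\EE=\R^d\times\R^d$ with $d$ large enough, $A(X,Y)=\omega Y$, $f=0$ and $u_0=0$. For every method making fewer than $N(K+1)$ steps there is a Lipschitz function $\J\ge0$ such that:
\begin{itemize}
\item[(a)] (A1) holds, $\J(0)\le\Delta$, and \eqref{mult} holds with $\delta=\omega$;
\item[(b)] with probability at least $1/2$, the output belongs to no $\eps$-critical pair.
\end{itemize}
The Lipschitz constant of $\J$ is at most $5\sqrt{\omega\Delta}+\omega M$.
\end{theorem}

For finite $M$, these energies therefore satisfy (A2) with constants independent of $\eps$. For $\delta=\omega$ the number $B$ in Theorem \ref{main} is at most $18\beta+\lambda$, so the two theorems match.

\begin{corollary}
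Let the parameters be as in Theorem \ref{lower}. Consider all problems satisfying (A1), \eqref{delta}, and \eqref{mult} with $\delta=\omega$. The least number of steps with which a method finds an $\eps$-critical pair for each of them, with probability greater than $1/2$, equals \eqref{answer} up to an absolute constant factor.
\end{corollary}

\subsection{A chain without almost critical points}

We use a nonconvex chain in the manner of Carmon, Duchi, Hinder and Sidford \cite{CDHS}. Its links are lengthened by paths of auxiliary variables, as in \cite{SH,LLX,PZL}. Two further features are needed here. The couplings along a path are one-sided, so that an exact step advances by only one node. An additional energy $S$ prevents a method from exploiting the tolerance in the constraint.

Fix integers $N\ge1$, $K\ge0$ and a number $\kappa\ge2$, and put $\sigma=\sqrt{K+1}$. Let
\[
H(t)=\int_0^t\min\{s_+,1\}\,ds .
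\]
This function is convex, and $t-\frac12\le H(t)\le\frac12t_+^2$. Both $H'(t)^2$ and $tH'(t)$ are at most $2H(t)$. Put
\[
\psi(t)=H(t-1)-H(t-2),\qquad\varphi(t)=H(t+3)-H(t-7).
\]
Both functions are nondecreasing, with first and second derivatives bounded by $1$. We have $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[3,\infty)$. Also $0\le\varphi\le10$, $\varphi'=1$ on $[-2,7]$, and $\varphi'=0$ outside $(-3,8)$.

The variables are $x=(a_i,b_i,x_{ij})$ and $y=(y_{ij})$, for $1\le i\le N$ and $1\le j\le K$. We use the conventions
\[
b_0=3,\qquad x_{i0}=a_i/\sigma,\qquad x_{i,K+1}=b_i/\sigma,\qquad y_{i0}=y_{i,K+1}=0 .
\]
With $\tau_0=\sigma^{-1}$ and $\tau_j=\sigma^{-3}$ for $j\ge1$, define
\begin{align*}
P&=\sum_i\big[H(-a_i-1)-\psi(b_{i-1})\varphi(a_i)\big],\\
S&=\sum_iH(t_i),\qquad t_i=a_i-H(b_i-3)-6,\\
e_{ij}&=(x_{ij}+y_{ij})-(x_{i,j+1}-y_{i,j+1})-\tau_j,\qquad0\le j\le K .
\end{align*}
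Finally, put $\bar S=4K^2\kappa^2+1$, $\Lambda=\sigma^2(2+\sqrt{2\bar S})$, and
\[
G(x,y)=10N+\bar S+P-\min\{S,\bar S\}+\Lambda\|e_+\| ,
\]
where $e_+$ is the vector of positive parts of the $e_{ij}$.

Then $G\ge0$ and $G(0)\le10N+\bar S$. The Hessians of $-P$ and $S$ are bounded above by $11$ and $2$, so $G+\frac{13}2\|x\|^2$ is convex. The maps $x\mapsto e$ and $y\mapsto e$ are $2$-Lipschitz. Hence $G$ is Lipschitz in $x$ with constant $L_x=13\sqrt N+2\Lambda$. It is Lipschitz in $y$ with constant $16K^2\kappa$, because $\Lambda\le8K^2\kappa$ for $K\ge1$ and there is no $y$ for $K=0$.

The $x$-component of any subgradient of $G$ has the form
\[
\zeta=\nabla P-\theta\nabla S+\sum_{i,j}\nu_{ij}\nabla_xe_{ij}.
\]
Here $\theta\in[0,1]$, with $\theta=1$ if $S<\bar S$ and $\theta=0$ if $S>\bar S$. Moreover $\nu\ge0$, $\nu_{ij}e_{ij}\ge0$ and $\|\nu\|\le\Lambda$, with $\|\nu\|=\Lambda$ if $e_+\ne0$.

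\begin{lemma}\label{chain}
Let $\|y\|\le\kappa$ and let $\zeta$ be as above. Then:
\begin{itemize}
\item[(a)] $\langle\zeta,x\rangle\ge-C_0$, where $C_0=44N+2\bar S+2\Lambda\kappa$;
\item[(b)] if $b_N<3$, then $\|\zeta\|>\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $a_i\partial_{a_i}P\ge-8$ and $b_i\partial_{b_i}P\ge-30$. Since $bH'(b-3)\ge H(b-3)$,
\[
\theta\langle\nabla S,x\rangle\le\theta\sum_iH'(t_i)(t_i+6)\le2\bar S+6N .
\]
The remaining term is $\sum\nu_{ij}(e_{ij}+\tau_j-y_{ij}-y_{i,j+1})\ge-2\Lambda\kappa$.

(b) Suppose that $\|\zeta\|\le\frac12$. Let $\zeta_i$ be the block of $\zeta$ corresponding to $a_i,x_{i1},\dots,x_{iK},b_i$. For $0\le j\le K$, let $n_{ij}$ be the vector with entry $1$ at $a_i$, entries $1/\sigma$ at $x_{i1},\dots,x_{ij}$, and zeros elsewhere. Let $n_i$ be $n_{iK}$ with an additional entry $1$ at $b_i$. Then $\|n_{ij}\|^2\le2$ and $\|n_i\|^2\le3$.

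The vector $e$ is constant along $n_i$, so
\begin{equation}\label{push}
\langle\zeta,n_i\rangle=\partial_{a_i}P+\partial_{b_i}P-\theta H'(t_i)\big(1-H'(b_i-3)\big).
\end{equation}
All three terms are nonpositive. Hence $|\partial_{a_i}P|\le\sqrt3\,\|\zeta_i\|$. Along $n_{ij}$, only the entry $e_{ij}$ of $e$ varies, and it has slope $1/\sigma$. Therefore
\[
\nu_{ij}/\sigma=\langle\zeta,n_{ij}\rangle-\partial_{a_i}P+\theta H'(t_i)\le(\sqrt2+\sqrt3)\|\zeta_i\|+\theta H'(t_i).
\]
There are $\sigma^2$ values of $j$, and $\theta^2\sum_iH'(t_i)^2\le2\bar S$. It follows that
\[
\|\nu\|\le\sigma^2\Big(\frac{\sqrt2+\sqrt3}2+\sqrt{2\bar S}\Big)<\Lambda ,
\]
so $e_+=0$.

Summing $e_{ij}\le0$ over $j$ gives $a_i-b_i\le2+2\sigma\sqrt K\|y_i\|$, where $y_i=(y_{ij})_j$. Since $t_i\le a_i-b_i-\frac52$, we obtain
\[
S\le2K(K+1)\|y\|^2<\bar S .
\]
Thus $\theta=1$.

Let $i$ be the first index with $b_i<3$. Then $\psi(b_{i-1})=1$ and $H(b_i-3)=H'(b_i-3)=0$. If $a_i\le7$, then $\partial_{a_i}P\le-1$. If $a_i>7$, then $H'(t_i)=1$. In both cases \eqref{push} gives $\langle\zeta,n_i\rangle\le-1$. This contradicts $\|\zeta\|\,\|n_i\|\le\sqrt3/2$.
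\end{proof}

It remains to show that a method needs $N(K+1)$ steps to reach $b_N$. This is done in the Appendix.

\section{Application to Truncated Potentials}

We return to the energies which motivated \cite{AFS},
\begin{equation}\label{model}
\J(v)=\|Tv-g\|^2+\sum_kU_k(v_k),
\end{equation}
with $T$ linear. We assume that each $U_k\colon\R\to[0,\infty)$ is semi-convex and is constant on each of the half-lines $t\ge b$ and $t\le-b$, for some $b>0$. This covers the smoothed truncated powers used in \cite{AFS} for the Mumford--Shah and brittle fracture models. Such a $\J$ satisfies (A1) for large $\omega$. It also satisfies (A2), because the $U_k$ are Lipschitz. Theorem \ref{main} therefore gives an $\eps$-critical pair in $O(\eps^{-5/2})$ steps.

The convergence result \cite[Theorem 3.10]{AFS} requires $\ker T\cap\ker A=\{0\}$. This fails for brittle fracture, where $T=0$. The next statement needs no such condition.

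\begin{corollary}\label{trunc}
Let $\J$ be given by \eqref{model}, with arbitrary $T$. Then the set $Z$ of constrained critical points is nonempty and $\dist(w_n,Z)\to0$. For surjective $A$, the same holds for the iterates of \cite{AFS}.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $Tw_n$ is bounded, $Aw_n\to f$, and there are $\xi_n\in\partial\J(w_n)$ with $\dist(\xi_n,\ran A^*)\to0$. The iterates of \cite{AFS} have the same properties, by Theorem 2.9 and the proof of Lemma 3.7 there. The $\xi_n$ are bounded by (A2).

From any subsequence, extract a further one along which $Tw_n\to z$, $\xi_n\to\xi\in\ran A^*$, and the $k$-th coordinate of $w_n$ tends to $\bar w_k\in[-\infty,\infty]$ for each $k$. Let $\Pi$ be the set of solutions of
\[
Av=f,\quad Tv=z,\quad v_k=\bar w_k\ \text{ if }\bar w_k\in\R,\quad\pm v_k\ge b+1\ \text{ if }\bar w_k=\pm\infty .
\]
The $w_n$ solve this system up to errors tending to zero. Linear images of polyhedra are closed, so $\Pi\ne\emptyset$. Hoffman's bound \cite{Hof} says that the distance to a nonempty polyhedron is at most a constant times the violation of its defining system. Hence $\dist(w_n,\Pi)\to0$.

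Each $\partial U_k$ has closed graph and equals $\{0\}$ outside $[-b,b]$. So $\xi\in\partial\J(v)$ for every $v\in\Pi$, and $\Pi\subset Z$.
\end{proof}

\section{Appendix: Proof of Theorem \ref{lower}}

We hide the chain by random rotations, as in \cite{CDHS,WS}. To handle unbounded queries we take a maximum with norms, as in \cite{DG}.

\subsection{Truncations of the chain}

Number the $n_*=N(K+1)$ functions $e_{ij}$ lexicographically as $e_1,\dots,e_{n_*}$. Assign a \emph{level} to each variable:
\begin{itemize}
\item $a_i$ has level $(i-1)(K+1)$;
\item $x_{ij}$ and $y_{ij}$ have level $(i-1)(K+1)+j$;
\item $b_i$ has level $i(K+1)$.
\end{itemize}
Then $e_t$ involves only variables of levels $t-1$ and $t$.

For $1\le t<n_*$, define $G^t$ from $G$ by deleting the $e_s$ with $s>t$, and by setting the variables of level greater than $t$ to zero in $P$ and $S$. The function $G^t$ depends only on variables of level at most $t$. It shares the nonnegativity, the bound at $0$, the convexity property and the Lipschitz constants of $G$.

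Put $\tau=1/(5\sigma^3)$. We claim:
\begin{quote}
$(*)$ If at some point all variables of level greater than $t$ have modulus at most $\tau$, and $e_{t+1}<0$, then $G=G^t$ near that point.
\end{quote}
Indeed, $e_s\le4\tau-\sigma^{-3}<0$ for $s>t+1$. If $b_i$ has level greater than $t$, then $\psi(b_i)$ and $H(b_i-3)$ vanish nearby. If $a_i$ has level greater than $t$, then so do $b_{i-1}$ and $b_i$, and the $i$-th terms of $P$ and $S$ vanish nearby.

\subsection{The rotated energy}

Fix $L_y>0$ with $L_y\ge16K^2\kappa$, and put $R=\max\{10C_0,3L_y\}>\kappa$. Let $O_1,O_2$ be matrices with $d$ rows and orthonormal columns, indexed by the entries of $x$ and of $y$ respectively. For $X,Y\in\R^d$ put $x=O_1^*X$, $y=O_2^*Y$, and
\[
F(X,Y)=\max\big\{G(x,y),\ 3L_x(\|X\|-R),\ 3L_y(\|Y\|-R)\big\}.
\]
Define $F^t$ in the same way from $G^t$. These functions are nonnegative, $3L_x$-Lipschitz in $X$ and $3L_y$-Lipschitz in $Y$. They become convex after adding $\frac{13}2\|X\|^2$. Their subgradients are convex combinations of subgradients of the active entries of the maximum. By nonnegativity, the second entry can be active only if $\|X\|\ge R$, and the third only if $\|Y\|\ge R$.

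Both $G$ and $G^t$ are at most $10N+\bar S+2\max\{L_x\|X\|,L_y\|Y\|\}$. So there is $R_1$, independent of $d,O_1,O_2,t$, such that the first entry is inactive when $\|(X,Y)\|>R_1$.

\begin{lemma}\label{far}
Suppose that $\|Y\|\le\kappa$ and that some subgradient of $F$ at $(X,Y)$ has $X$-component of norm at most $\frac1{10}$. Then $\|(X,Y)\|\le R_1$ and $b_N\ge3$.
\end{lemma}

\begin{proof}
The third entry is inactive. The first is active, since otherwise the $X$-component would have norm $3L_x$. Hence $\|(X,Y)\|\le R_1$, and the $X$-component equals
\[
(1-\vartheta)O_1\zeta+3\vartheta L_xX/\|X\|,\qquad\vartheta\in[0,1],
\]
with $\vartheta>0$ only if $\|X\|\ge R$. If $\vartheta>0$, we take the scalar product with $X$ and use Lemma \ref{chain}(a) to get $3\vartheta L_x\le\frac1{10}+C_0/R\le\frac15$. In all cases $\vartheta\le\frac15$ and $(1-\vartheta)\|\zeta\|\le\frac3{10}$. Thus $\|\zeta\|\le\frac38$, and Lemma \ref{chain}(b) gives $b_N\ge3$.
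\end{proof}

Now consider the problem of minimizing
\begin{equation}\label{prox}
F(X,Y)+\alpha\|X-u\|^2+\alpha'\|Y-u'\|^2,\qquad\alpha\ge13,\quad13/\kappa^2\le\alpha'\le\alpha/2 .
\end{equation}
It is strongly convex, as is the same problem for $F^t$. In both, the minimizer lies within $L_x+\kappa^2L_y$ of the \emph{center} $(u,u')$. Put $R_2=R_1+L_x+\kappa^2L_y$. Call a center \emph{$t$-good} if its norm exceeds $R_2$, or if all entries of $(O_1^*u,O_2^*u')$ of level at least $t$ have modulus at most $\tau$.

\begin{lemma}\label{advance}
Let $1\le t<n_*$ and let the center be $t$-good. Then problem \eqref{prox} has the same minimizer for $F$ and for $F^t$, and $F=F^t$ near this minimizer.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be the minimizer for $F^t$. By strong convexity, it suffices to show that $F=F^t$ near it. If the center has norm greater than $R_2$, then $\|(X,Y)\|>R_1$ and this is clear.

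Otherwise, we apply $O_1^*$ and $O_2^*$ to the optimality condition and obtain
\[
\tilde\alpha\,x=2\alpha\,O_1^*u-\vartheta\zeta,\qquad\tilde\alpha'y=2\alpha'O_2^*u'-\vartheta\zeta' ,
\]
with $(\zeta,\zeta')\in\partial G^t(x,y)$ and $\vartheta\in[0,1]$. The coefficients $\tilde\alpha,\tilde\alpha'$ include the contributions of the two norms. They satisfy
\[
\tilde\alpha\ge2\alpha,\qquad2\alpha'\le\tilde\alpha'\le2\alpha'+3L_y/R\le\alpha+1\le\tilde\alpha .
\]
The entries of $(\zeta,\zeta')$ of level greater than $t$ vanish, so the corresponding variables have modulus at most $\tau$. By $(*)$, it remains to show that $e_{t+1}=e_{ij}$ is negative.

Suppose that $j\ge1$. Then $x_{ij}$ and $y_{ij}$ have level $t$ and enter $G^t$ only through $e_{i,j-1}$. The corresponding entries of $\zeta$ and $\zeta'$ are $-\nu$ and $\nu$, for some $\nu\ge0$. Hence
\[
x_{ij}+y_{ij}\le2\tau+\vartheta\nu\,(1/\tilde\alpha-1/\tilde\alpha')\le2\tau ,
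\]
and $e_{ij}\le4\tau-\sigma^{-3}<0$.

Suppose that $j=0$. Then $a_i$ has level $t$ and enters $G^t$ only through $P$ and $S$. Its entry in $\zeta$ is at least $-3$, so $a_i\le\tau+\frac3{26}$. Therefore $e_{i0}\le(\tau+\frac3{26}-1)/\sigma+2\tau<0$.
\end{proof}

\subsection{Scaling and conclusion}

Take $N$ and $K$ from \eqref{NK}, and put
\[
\kappa=2\sqrt{\lambda\omega},\qquad L_y=16\cdot10^{-6}\kappa\beta/\lambda,\qquad s=130\,\eps/\omega,
\]
\[
\J(X,Y)=\frac{s^2\omega}{13}\,F\Big(\frac Xs,\frac{\kappa Y}s\Big).
\]
Then (A1) holds. Since $\bar S\le16\cdot10^{-6}\omega\Delta/\eps^2+N$,
\[
\J(0)\le\frac{1300\,\eps^2}\omega(10N+\bar S)\le\Delta .
\]
The Lipschitz constant of $\J$ in $Y$ is at most $30\,\eps\kappa L_y\le\omega M/2$. As $A^*q=(0,\omega q)$, this gives \eqref{mult} with $\delta=\omega$. Using $2\Lambda\le L_y+7$ and $\kappa/\lambda\le2\omega$, the constant in $X$ is at most $30\,\eps L_x\le5\sqrt{\omega\Delta}+\omega M/2$. This proves (a) and the Lipschitz bound, for every choice of $O_1,O_2$.

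In the rescaled variables, after completing the square, a step with parameters $\omega',\lambda'$ is a problem \eqref{prox} with
\[
\alpha=\frac{13\,\omega'}\omega,\qquad\alpha'=\alpha\,\frac{1+\lambda'\omega^2/\omega'}{\kappa^2}.
\]
The restrictions in \eqref{prox} hold because $\lambda'\omega^2/\omega'\le\lambda\omega$ and $1+\lambda\omega\le\kappa^2/2$. Moreover, if a point belongs to an $\eps$-critical pair for $\J$, then its rescaling satisfies the hypotheses of Lemma \ref{far}, since $s\omega/13=10\,\eps$.

Choose $O_1$ and $O_2$ independently and uniformly at random. Each has at most $n_0=N(K+2)$ columns. By adding dummy steps, we may assume that the method makes exactly $n_*-1$ steps. Consider the \emph{simulated run}, in which the $t$-th step is answered using $F^t$ in place of $F$. Let $\mathbf u_t$ be the center of its $t$-th step, and let $\mathbf u_{n_*}$ be its rescaled output.

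The vector $\mathbf u_t$ is a function of the seed and of the columns of level less than $t$. Given these, each remaining column is uniformly distributed on the unit sphere of a subspace of dimension at least $d-n_0$. By Chebyshev's inequality and a union bound, the probability that some $\mathbf u_t$ is not $t$-good is at most
\[
\frac{2n_0n_*R_2^2}{\tau^2(d-n_0)} .
\]
This is at most $1/2$ for large $d$.

On the complementary event, Lemma \ref{advance} and induction on $t$ show that the simulated run coincides with the true run. Since $b_N$ has level $n_*$, the rescaled output either has norm greater than $R_1$ or satisfies $b_N\le\tau<3$. By Lemma \ref{far}, the output belongs to no $\eps$-critical pair. By Fubini's theorem there are fixed $O_1,O_2$ for which this happens with probability at least $1/2$ over the seed. This proves (b). \qed

\begin{thebibliography}{99}
\bibitem{AFS} M. Artina, M. Fornasier, F. Solombrino, Linearly constrained nonsmooth and nonconvex minimization, \emph{SIAM J. Optim.} 23 (2013); arXiv:1201.6069.
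\bibitem{ABS} H. Attouch, J. Bolte, B. F. Svaiter, Convergence of descent methods for semi-algebraic and tame problems, \emph{Math. Program.} 137 (2013).
\bibitem{BDL} J. Bolte, A. Daniilidis, A. Lewis, The {\L}ojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems, \emph{SIAM J. Optim.} 17 (2007).
\bibitem{CDHS} Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford, Lower bounds for finding stationary points I, \emph{Math. Program.} 184 (2020).
\bibitem{DLX} H. Dahal, W. Liu, Y. Xu, Damped proximal augmented Lagrangian method for weakly-convex problems with convex constraints, arXiv:2311.09065.
\bibitem{DG} J. Diakonikolas, C. Guzm\'an, Lower bounds for parallel and randomized convex optimization, \emph{J. Mach. Learn. Res.} 21 (2020).
\bibitem{Hof} A. J. Hoffman, On approximate solutions of systems of linear inequalities, \emph{J. Res. Nat. Bur. Standards} 49 (1952).
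\bibitem{KMM} W. Kong, J. G. Melo, R. D. C. Monteiro, Complexity of a quadratic penalty accelerated inexact proximal point method for solving linearly constrained nonconvex composite programs, \emph{SIAM J. Optim.} 29 (2019).
\bibitem{LDHC} L. Li, K. Deng, J. Hu, C. Cui, Dual-accelerated linearized augmented Lagrangian method with a constant penalty for nonconvex composite optimization, arXiv:2611.40934.
\bibitem{LMX} Q. Lin, R. Ma, Y. Xu, Complexity of an inexact proximal-point penalty method for constrained smooth non-convex optimization, \emph{Comput. Optim. Appl.} 82 (2022).
\bibitem{LLX} W. Liu, Q. Lin, Y. Xu, Lower complexity bounds of first-order methods for affinely constrained composite non-convex problems, arXiv:2502.17770.
\bibitem{Nes} Yu. Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer, 2004.
\bibitem{PZL} S. Pan, T. Zheng, J. Li, Optimal deterministic first-order oracle complexity for nonconvex-concave minimax optimization, arXiv:2609.14235.
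\bibitem{SH} H. Sun, M. Hong, Distributed non-convex first-order optimization and information processing: lower complexity bounds and rate optimal algorithms, \emph{IEEE Trans. Signal Process.} 67 (2019).
\bibitem{Tad} V. B. Tadi\'c, Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{WS} B. Woodworth, N. Srebro, Tight complexity bounds for optimizing composite objectives, \emph{Adv. Neural Inf. Process. Syst.} 29 (2016).
\bibitem{ZYZ} J. Zeng, W. Yin, D.-X. Zhou, Moreau envelope augmented Lagrangian method for nonconvex optimization with linear constraints, arXiv:2101.08519.
\bibitem{ZL} J. Zhang, Z.-Q. Luo, A global dual error bound and its application to the analysis of linearly constrained nonconvex optimization, \emph{SIAM J. Optim.} 32 (2022).
\bibitem{ZXS} M. Zhang, Z. Xu, A. M.-C. So, A single-loop method with optimal leading-order oracle complexity for optimization and game stationarity in nonconvex--concave minimax optimization, arXiv:2609.17973.
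\end{thebibliography}

\end{document}
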